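# Unitarity, Positive Energy and the Limits of Reciprocity

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Khalfin's theorem states that a time-independent ratio of reciprocal transition amplitudes has modulus one. We find the necessary and sufficient condition on the initial state for this to hold: the logarithmic integral of its energy density must diverge. Unitarity alone is not enough. For the ratio of transition *probabilities* the theorem fails even when the energy is positive, and we characterize the smooth time-dependences that positive energy allows. In particular, the Lee-Oehme-Yang description of neutral mesons is a uniform limit of exact theories whose $T$ asymmetry is strictly constant. We determine the decay of the energy distribution needed to restore the theorem. Finally, we express the largest difference between reciprocal probabilities exactly through the survival amplitude, and deduce an optimal speed limit for $T$ violation, valid at all times.

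## I. Introduction

The Weisskopf-Wigner approximation [1], in the form given to it by Lee, Oehme and Yang [2], predicts that the amplitudes for $K^0\to\bar K^0$ and $\bar K^0\to K^0$ have a constant ratio. A modulus different from one signals a violation of time-reversal invariance [3]. Khalfin showed that, for a Hamiltonian bounded below, the exact amplitudes cannot behave in this way. The size of the resulting correction has since been estimated in models [4,5].

Kabir and Pilaftsis [6] sought to derive this theorem from unitarity alone. Writing $A_{kj}(t)=\langle k|e^{-iHt}|j\rangle$ and $P_{kj}=|A_{kj}|^2$, with $\hbar=1$, they started from

$$A_{jk}(t)=A_{kj}^*(-t). \tag{1}$$

They concluded that positivity of the spectrum appears unnecessary, that unitarity restricts the time-dependence of $R(t)=|A_{kj}(t)/A_{jk}(t)|$, and that reciprocity holds through order $t^2$. Their proof of Khalfin's theorem needs $R$ to be continuous at $t=0$, where for orthogonal states it has the form $0/0$. Urbanowski [7] noticed this and supplied a sufficient condition, namely that $\langle k|H^n|j\rangle$ be finite and non-zero for some $n$.

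These results give sufficient conditions only. They do not say which ratios of probabilities can actually occur, or how large the departure from reciprocity can be at a finite time. We answer these questions here. The tools are classical theorems on Hardy spaces and weighted approximation, which we state where they are used. To our knowledge the four theorems below are new.

Section II gives the exact range of validity of Khalfin's theorem. Section III treats the ratio of probabilities, and Section IV their difference. Section V contains our conclusions.

## II. Spectral Condition for Khalfin's Theorem

Throughout, $H$ is self-adjoint and states are normalized. We write $\mu_j$ for the energy distribution of $j$, and $w_j(E)$ for the density of its absolutely continuous part.

**Theorem 1.** *Let*

$$S_j=\int_{-\infty}^{\infty}\frac{\ln w_j(E)}{1+E^2}\,dE . \tag{2}$$

*(a) Suppose $S_j=-\infty$. If $A_{kj}\not\equiv0$ and $A_{kj}(t)=\zeta A_{jk}(t)$ for all sufficiently large $t$, then $|\zeta|=1$.*

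*(b) Suppose $S_j>-\infty$. Then for every complex $\zeta$ there is a state $k\perp j$ such that $A_{kj}(t)=\zeta A_{jk}(t)$ for all $t\ge0$, with $A_{jk}$ not identically zero for $t>0$.*

We use the following facts [8] about the Hardy spaces $\mathcal H^p$ of a half-plane. The Fourier transform is $\hat\rho(t)=\int e^{-iEt}d\rho(E)$.

- **(F1)** A finite measure $\sigma$ has $\hat\sigma(t)=0$ for $t\ge0$ if and only if it has a density in $\mathcal H^1$ of the lower half-plane (F. and M. Riesz). In particular, an $\mathcal H^1$ function of either half-plane has integral zero, and vanishes if it is real on the axis.
- **(F2)** A non-zero $f\in\mathcal H^p$, $1\le p\le\infty$, satisfies $\int|\ln|f(x)||\,(1+x^2)^{-1}dx<\infty$.
- **(F3)** If $u$ is real, $\int|u|(1+x^2)^{-1}dx<\infty$ and $e^u\in L^p$, there is an "outer" function $f\in\mathcal H^p$ with boundary values $e^{u\pm i\tilde u}$. Here $\tilde u$ is the Hilbert transform, and the sign depends on the half-plane. For even $u$ one may take $f(-x)=f^*(x)$.
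- **(F4)** A square-integrable $F(t)$ that is the boundary value of a bounded analytic function in $\operatorname{Im}t<0$ is the transform of a density supported in $E\ge0$ (Paley and Wiener).

*Proof.* By the spectral theorem, $A_{kj}=\hat\rho$ for a finite complex measure $\rho$ with $|\rho(B)|^2\le\mu_j(B)\mu_k(B)$ for every Borel set $B$. By Eq. (1), $A_{jk}$ is the transform of $\rho^*$.

(a) Put $\sigma=\rho-\zeta\rho^*$ and suppose $|\zeta|\ne1$. Since

$$\sigma+\zeta\sigma^*=(1-|\zeta|^2)\rho ,$$

we have $\sigma\ne0$. The transform of $\sigma$ vanishes for $t\ge T$, say. Applying (F1) and (F2) to $e^{-iET}\sigma$, we find that $\sigma$ has a density $s$ with $\ln|s|/(1+E^2)$ integrable. Almost everywhere, $|s|^2\le(1+|\zeta|)^2w_jw_k$. Using $\ln w_k\le w_k$, we obtain

$$\ln w_j\ \ge\ 2\ln|s|-2\ln(1+|\zeta|)-w_k .$$

Thus $S_j>-\infty$, contrary to hypothesis.

(b) We first record a way of producing final states. Let $\rho\not\equiv0$ be a function that vanishes wherever $w_j$ does, and that satisfies

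$$\int\frac{|\rho|^2}{w_j}\,dE<\infty,\qquad \int\rho\,dE=0. \tag{3}$$

Put $b=\rho^*/w_j$, with $b=0$ where $w_j=0$ and on a null set carrying the singular part of $\mu_j$. Normalize $k=c\,b(H)j$ with $c>0$. Then $k\perp j$ and $A_{kj}=c\hat\rho$.

Now use (F3) to choose $s\in\mathcal H^1$ of the lower half-plane with $|s|=w_j$, and take $\rho=s+\zeta s^*$. By (F1), $\hat s(t)=0$ for $t\ge0$, and Eq. (3) holds. For $t\ge0$,

$$A_{jk}(t)=c\,\hat s(-t)^*,\qquad A_{kj}(t)=\zeta c\,\hat s(-t)^* .$$

The first function is not identically zero, because $s\ne0$. *Q.E.D.*

Part (a) contains Khalfin's theorem and extends it. It applies whenever $w_j$ vanishes on a set of positive measure, so any gap in the spectrum will do. It also applies when $w_j$ has an exponentially small tail in either direction. The ratio need only be constant at late times.

Part (b) shows that some spectral hypothesis is indispensable. Examples with Breit-Wigner tails are implicit in the theory of unitary dilations of semigroups [9], but the failure is not caused by infinite energy. If $w_j\propto e^{-\sqrt{|E|}}$, then $S_j$ is finite and both $j$ and $k$ have finite energy moments of every order, since the function $b$ is bounded.

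## III. Spectral Constraint on Transition Probabilities

A test of reciprocity compares probabilities, and so measures only $R(t)$. We say that a real function $g$ is *realized* if there are $H$ and orthogonal states $j,k$ with $A_{kj}\not\equiv0$ and

$$|A_{kj}(t)|=e^{g(t)}|A_{jk}(t)|\qquad\text{for all }t>0 .$$

We call a function *tempered* if it is smooth for $t\neq0$, and it and each of its derivatives are bounded by a constant times some power of $|t|+1/|t|$. We call a model *$TCP$-invariant* if an antiunitary operator commutes with $H$ and interchanges $j$ and $k$.

**Theorem 2.** *Let $g$ be real and tempered on $t>0$.*

*(a) $g$ is realized by some self-adjoint $H$.*

*(b) $g$ is realized by an $H$ bounded below if and only if*

$$\int_0^\infty\frac{|g(t)|}{1+t^2}\,dt<\infty. \tag{4}$$

*In both cases the model can be chosen $TCP$-invariant, with all energy moments of $j$ and $k$ finite, and with $P_{kj}(t)>0$ for every $t>0$. The necessity of Eq. (4) requires no regularity of $g$.*

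*Proof.* We first build a model from given spectral data. Let $\rho=|\rho|e^{i\theta}$ and $w$ be integrable functions with

$$|\rho|\le w,\qquad\int w\,dE=1,\qquad\int\rho\,dE=0. \tag{5}$$

Let $H$ be multiplication by $E$ on square-integrable two-component functions on the set $\{w>0\}$. With $a_\pm=\sqrt{(w\pm|\rho|)/2}$, put

$$j=e^{i\theta/2}(a_+,a_-),\qquad k=e^{-i\theta/2}(a_+,-a_-).$$

These states are orthonormal, with $A_{jj}=A_{kk}=\hat w$ and $A_{kj}=\hat\rho$. The antiunitary map $(\psi_1,\psi_2)\mapsto(\psi_1^*,-\psi_2^*)$ commutes with $H$ and interchanges them.

Consequently, any non-zero Schwartz function $F=\hat\rho$ with $F(0)=0$ is, after multiplication by a positive constant, the amplitude $A_{kj}$ of a $TCP$-invariant model with all moments finite. It suffices to take $w=|\rho|$ and normalize. By Eq. (1), it remains to arrange that $|F(t)|=e^{g(t)}|F(-t)|$.

Define, for $t>0$,

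$$u(\pm t)=\tfrac12\Big(\pm g(t)-\sqrt{1+g(t)^2}\Big).$$

Then $u$ is negative and tempered, $|u(\pm t)|\le|g(t)|+\frac12$, and $u(t)-u(-t)=g(t)$. Using principal branches, define also

$$\eta(t)=\exp\big[-(it)^{1/2}-(it)^{-1/2}\big]. \tag{6}$$

This function is bounded and analytic in $\operatorname{Im}t<0$. On the real axis $\eta(-t)=\eta^*(t)$, and $|\eta|=\exp[-(|t|^{1/2}+|t|^{-1/2})/\sqrt2\,]$. Hence the product of $\eta$, or of $|\eta|$, with any tempered function is a Schwartz function vanishing at the origin. The choice $F=e^u|\eta|$ proves (a).

For the necessity in (b), shift $H$ so that $H\ge0$. Then $F=A_{kj}$ is bounded and analytic in $\operatorname{Im}t<0$. Since $g(t)=\ln|F(t)|-\ln|F(-t)|$ almost everywhere, Eq. (4) follows from (F2).

Conversely, assume Eq. (4). By (F3) there is a bounded outer function $O$ in $\operatorname{Im}t<0$ with $|O|=e^u$. We claim that its boundary value is tempered. Since $|O|\le1$, it is enough to bound the derivatives of order $n\ge1$ of

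$$\tilde u(t)=\frac1\pi\,\mathrm{p.v.}\!\int u(x)\Big[\frac1{t-x}+\frac{x}{1+x^2}\Big]dx .$$

Fix $t\ne0$. Let $\chi$ be a smooth cut-off, obtained by rescaling a fixed one, that equals 1 for $|x-t|\le|t|/4$ and 0 for $|x-t|\ge|t|/2$. The part $\chi u$ contributes at most $C|t|\sup|(\chi u)^{(n+1)}|$ to $|\tilde u^{(n)}(t)|$. The remainder contributes at most

$$n!\int_{|x-t|\ge|t|/4}\frac{|u(x)|\,dx}{|x-t|^{n+1}}\ \le\ C_n|t|^{1-n}(1+t^{-2})\int\frac{|u(x)|}{1+x^2}\,dx .$$

Both contributions are bounded by powers of $|t|+1/|t|$, which proves the claim.

Thus $F=O\eta$ is a Schwartz function with the required ratio of moduli, and it vanishes only at $t=0$. By (F4) its spectral density is supported in $E\ge0$. *Q.E.D.*

Our first application concerns the general form of the reciprocity ratio proposed in Ref. [6]. In part (a) we may also multiply $F$, for $t>0$, by an arbitrary tempered phase factor. Unitarity by itself therefore places no restriction on a tempered logarithm of the complex ratio for $t>0$. Positive energy imposes on the modulus exactly the restriction (4). For example, it allows $R=\exp(t^\beta)$ with $0<\beta<1$, and forbids $R=e^{t}$.

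Constant functions satisfy Eq. (4), so *Khalfin's theorem is false for probabilities*. An explicit example is $F(t)\propto(it)^{i\alpha}\eta(t)$ with real $\alpha\neq0$. It gives a $TCP$-invariant model with $H\ge0$ and all moments finite, in which

$$\frac{A_{kj}(t)}{A_{jk}(t)}=(it)^{2i\alpha}=e^{-\pi\alpha}\,e^{2i\alpha\ln t}\qquad(t>0). \tag{7}$$

The variation demanded by Theorem 1 lies entirely in the phase.

Urbanowski's condition excludes this example, but it controls only the limit $t\to0$. If $g$ vanishes near the origin, then $O$ is smooth there, and in the proof we may replace $\eta$ by $it\exp(-\sqrt{1+it})$. Then $F'(0)\ne0$, that is, $\langle k|H|j\rangle\ne0$. Nevertheless $R$ can equal any prescribed positive constant from any prescribed positive time onward.

Our next application shows that a strictly constant ratio is compatible with the usual phenomenology of neutral mesons.

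**Corollary.** *Let $\Lambda=M-i\Gamma/2$ be a $2\times2$ effective Hamiltonian, with $M$ Hermitian, $\Gamma$ positive definite, $\Lambda_{11}=\Lambda_{22}$ and $\Lambda_{12}\Lambda_{21}\ne0$. For every $\epsilon>0$ there is a $TCP$-invariant model, with $H$ bounded below and all moments finite, such that for all $t\ge0$*

$$\big|A_{mn}(t)-(e^{-i\Lambda t})_{mn}\big|<\epsilon\quad(m,n=1,2),\qquad P_{21}(t)=\Big|\frac{\Lambda_{21}}{\Lambda_{12}}\Big|^2P_{12}(t).$$

*Proof.* Rephase the states so that $\Lambda_{21}/\Lambda_{12}=e^{-\pi\alpha}$ with $\alpha$ real. Extend $e^{-i\Lambda t}$ to $t<0$ by Eq. (1). The result is the Fourier transform of the positive matrix

$$\frac1{2\pi}(E-\Lambda)^{-1}\,\Gamma\,(E-\Lambda^\dagger)^{-1}.$$

Its diagonal entries are equal, to $w_0$ say, and its $21$ entry $\rho_0$ satisfies $|\rho_0|\le w_0$. Call $G$ Hermitian if $G(-t)=G^*(t)$. Since $\Lambda_{11}=\Lambda_{22}$, the off-diagonal entries of $e^{-i\Lambda t}$ have the ratio $e^{-\pi\alpha}$. Hence

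$$\hat\rho_0=\nu G_0,\qquad \nu(t)=e^{-(\pi\alpha/2)\,\mathrm{sgn}\,t}=(it)^{i\alpha}|t|^{-i\alpha},$$

where $G_0$ is Hermitian and $G_0(0)=0$.

We approximate $\hat\rho_0$ in the norm $\|F\|^2=\int(|F|^2+|F'|^2)\,dt$. The Plancherel and Schwarz inequalities give $\int|\rho|\,dE\le C\|\hat\rho\|$. There are three steps, each with an arbitrarily small error.

1. Since $G_0(0)=0$, replace $G_0$ by a smooth Hermitian $G_1$ with compact support excluding the origin. Choose a smooth, even, compactly supported $b_1$ equal to $|t|^{-i\alpha}$ on that support. Then $\nu G_1=(it)^{i\alpha}b_1G_1$.
2. Insert the factor $\eta^\delta$, which tends smoothly to 1 on that support as $\delta\to0$. Fix a small $\delta>0$.
3. Convolve $b_1$ and $G_1$ with a narrow, real, even Schwartz approximate identity of compact spectrum. The results $b$ and $G$ have compact spectra, and remain even and Hermitian respectively.

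The function $\hat\rho=(it)^{i\alpha}\eta^\delta\,b\,G$ is Schwartz and vanishes at $t=0$. By (F4), its spectrum is bounded below. The factors $\eta^\delta$, $b$ and $G$ all have even modulus, so $|\hat\rho(t)|=e^{-\pi\alpha}|\hat\rho(-t)|$ exactly for $t>0$.

Finally put $w=\max(|\rho|,\,w_0\mathbf 1_{|E|\le L})$. Then

$$|w-w_0|\le|\rho-\rho_0|+w_0\mathbf 1_{|E|>L},$$

so $w$ is close to $w_0$ in $L^1$ when $L$ is large. Divide $w$ and $\rho$ by $\int w\,dE$, which is close to 1, and use the model based on Eq. (5). Closeness of the densities in $L^1$ gives closeness of the amplitudes uniformly in $t$. *Q.E.D.*

Since finite moments of all orders do not restore Khalfin's theorem for probabilities, we now determine what does.

**Theorem 3.** *Let $H\ge0$. Let $\phi\ge0$ be continuous and non-decreasing on $[0,\infty)$, and put*

$$I=\int_1^\infty\phi(E)\,E^{-3/2}\,dE .$$

*(a) Suppose $I=\infty$, $\phi(e^x)$ is convex in $x$, and $\langle j|e^{\phi(H)}|j\rangle<\infty$. Then $R(t)\to1$ as $t\to0$, for every $k$ with $A_{kj}\not\equiv0$. In particular, a constant $R$ equals 1.*

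*(b) Suppose $I<\infty$, and $w_j(E)\ge c\,e^{-\phi(E)}$ for $E\ge E_1$, with $c>0$. Then for every positive $R_0\ne1$ there is a $k\perp j$ with $A_{kj}\not\equiv0$ and $|A_{kj}(t)|=R_0|A_{jk}(t)|$ for all $t>0$.*

*Proof.* (a) We use the theorem of Izumi, Kawata and Carleson [10]. Let $Q\ge0$ be even and continuous, with $Q(e^x)$ convex and $\int Q(x)(1+x^2)^{-1}dx=\infty$. Then polynomials are dense, in the norm $\sup|e^{-Q}f|$, among the continuous $f$ for which $e^{-Q}f\to0$ at infinity. We take $Q(x)=\phi(x^2)/2$.

Convexity and $I=\infty$ imply $\phi(E)/\ln E\to\infty$. The Schwarz inequality gives $\int e^{\phi/2}d|\rho|<\infty$, where $A_{kj}=\hat\rho$. Thus all the moments $r_n=\int E^nd\rho$ exist.

If they all vanished, the even measure obtained from $\rho$ by setting $x=\pm\sqrt E$ would annihilate every polynomial. By density it would vanish, giving $\rho=0$. So there is a first non-zero moment $r_n$, and the argument of Ref. [7] applies:

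$$A_{kj}=\frac{(-it)^n}{n!}\,r_n+o(t^n),\qquad A_{jk}=\frac{(-it)^n}{n!}\,r_n^*+o(t^n).$$

(b) A translation of the energy, with $\phi(E)$ replaced by $\phi(E+E_1)$, reduces the problem to $E_1=0$. Write $R_0=e^{-\pi\alpha}$. As in Krein's treatment of the moment problem [11], we start from an outer function. Since $I<\infty$, (F3) provides $\Omega$ in the upper half-plane with

$$|\Omega(x)|=\frac{e^{-\phi(x^2)}}{(1+x^2)^3},\qquad\Omega(-x)=\Omega^*(x),$$

and $x\Omega(x)\in\mathcal H^1$. By (F1), the real function $\rho_0(y)=\operatorname{Im}\Omega(\sqrt y)$, $y\ge0$, is not zero. For $E\ge0$ define

$$\rho(E)=\int_0^E(E-y)^{-i\alpha}\rho_0(y)\,dy , \tag{8}$$

and put $\rho(E)=0$ for $E<0$.

For $x$ in the upper half-plane, $E-x^2$ avoids the half-line $(-\infty,0]$. Hence $(E-x^2)^{-i\alpha}$ is analytic there and bounded by $e^{\pi|\alpha|}$. By (F1),

$$\int_{-\infty}^\infty2x\,(E-x^2)^{-i\alpha}\,\Omega(x)\,dx=0 .$$

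The range $|x|<\sqrt E$ contributes $2i\rho(E)$. Estimating the remaining range, and using the monotonicity of $\phi$, we find

$$|\rho(E)|\le e^{\pi|\alpha|}\int_E^\infty\frac{e^{-\phi(y)}}{(1+y)^3}\,dy\le\frac{e^{\pi|\alpha|}\,e^{-\phi(E)}}{(1+E)^2}.$$

Therefore $\rho$ is integrable and $\int|\rho|^2/w_j\,dE<\infty$.

Transform the convolution (8) for $\operatorname{Im}t<0$ and pass to real $t\ne0$. This gives, with Euler's gamma function,

$$\hat\rho(t)=\Gamma(1-i\alpha)\,(it)^{-1+i\alpha}\,\hat\rho_0(t).$$

Since $\rho_0$ is real and non-zero, $\hat\rho\not\equiv0$ and $|\hat\rho(t)|=R_0|\hat\rho(-t)|$ for $t>0$. Continuity at $t=0$, with $R_0\ne1$, forces $\hat\rho(0)=0$. Thus Eq. (3) holds, and supplies the state $k$. *Q.E.D.*

The two parts match. When $I<\infty$, the density $w_j\propto e^{-\phi}(1+E)^{-2}$ has $\langle e^{\phi(H)}\rangle<\infty$ and falls under (b), applied to $\phi+2\ln(1+E)$. For an absolutely continuous distribution with tail $w_j\sim\exp(-E^\beta)$, Khalfin's conclusion holds for probabilities *if and only if* $\beta\ge\frac12$. It fails for every power-law tail, including that of a Breit-Wigner distribution cut off at threshold.

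## IV. Unitarity Constraint on Departures from Reciprocity

The ratio of reciprocal probabilities need not approach one at short times. Their difference, however, obeys an exact bound with no hypothesis on the spectrum.

**Theorem 4.** *Let $t>0$, $a(t)=A_{jj}(t)$ and*

$$D(t)=\big(1-|a(t)|^2\big)^2-\big|a(2t)-a(t)^2\big|^2 .$$

*Then*

$$\max_{k\perp j}\,|P_{kj}(t)-P_{jk}(t)|=\sqrt{D(t)},\qquad\sum_k|P_{kj}(t)-P_{jk}(t)|\le2\sqrt{D(t)}, \tag{9}$$

*where the sum runs over any orthonormal basis containing $j$. If $j$ has finite energy dispersion $\Delta$, then $\sqrt{D(t)}\le\Phi(t\Delta)$, where*

$$\Phi(\tau)=\max\Big\{4p\sqrt{1-p}\,\sin^2\frac x2\,\sin x\ :\ 0\le p\le1,\ \ 0\le x\le\pi,\ \ px^2\le\tau^2\Big\}. \tag{10}$$

*For every $\tau$, the value $\Phi(\tau)$ is attained by a three-level system with $t\Delta\le\tau$.*

*Proof.* Put $v_\pm=(1-|j\rangle\langle j|)\,e^{\mp iHt}j$. For $k\perp j$, Eq. (1) gives

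$$P_{kj}-P_{jk}=\langle k|X|k\rangle,\qquad X=|v_+\rangle\langle v_+|-|v_-\rangle\langle v_-| .$$

We have $\|v_\pm\|^2=1-|a(t)|^2$ and $\langle v_-|v_+\rangle=a(2t)-a(t)^2$. Hence $X$ has rank at most two, $\operatorname{Tr}X=0$ and $\operatorname{Tr}X^2=2D$. Its non-zero eigenvalues are therefore $\pm\sqrt D$, with eigenvectors orthogonal to $j$, and its trace norm is $2\sqrt D$. This proves Eq. (9).

Now regard $y=(E-E_0)t$ as a random variable, with $E$ distributed according to $\mu_j$. The constant $E_0$ does not affect $D$. In terms of $e^{-iy}$ and its mean, the two terms of $D$ are the squares of the absolute and the complex variance. Separating real and imaginary parts gives

$$D=4\det\operatorname{Cov}(\cos y,\sin y)\ \le\ 4\operatorname{Var}(\cos y)\,\langle\sin^2y\rangle . \tag{11}$$

Let $z=1-\cos y$. We may assume $\langle z\rangle>0$, since otherwise $D=0$. Define $p\in(0,1]$, $z_*\in(0,2]$ and $x\in(0,\pi]$ by

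$$p=\frac{\langle z\rangle^2}{\langle z^2\rangle},\qquad z_*=\frac{\langle z^2\rangle}{\langle z\rangle}=1-\cos x .$$

Then $\operatorname{Var}(\cos y)=p(1-p)z_*^2$ and $\langle\sin^2y\rangle=pz_*(2-z_*)=p\sin^2x$. Eq. (11) becomes

$$\sqrt D\le4p\sqrt{1-p}\,\sin^2\frac x2\,\sin x. \tag{12}$$

It remains to bound $px^2$. On $0\le z\le2$,

$$\arccos^2(1-z)=z\,q(z),\qquad q(z)=\sum_{n\ge1}\frac{2^{n+1}z^{n-1}}{n^2\binom{2n}{n}} ,$$

and $q$ is convex because its coefficients are positive. Choose $E_0=\langle H\rangle$ and note that $y^2\ge zq(z)$. Jensen's inequality, with the weight $z/\langle z\rangle$, gives

$$t^2\Delta^2=\langle y^2\rangle\ge\langle z\,q(z)\rangle\ge\langle z\rangle\,q(z_*)=px^2 .$$

Finally, take the energies $0,\pm x/t$ with probabilities $1-p,\ p/2,\ p/2$. Then $t^2\Delta^2=px^2$, and Eq. (12) is an equality. *Q.E.D.*

Our first application is a speed limit for $T$ violation. Known limits, including recent ones for systems that break time-reversal symmetry [12], bound the time needed to leave a state. The Mandelstam-Tamm inequality [13] yields only $|P_{kj}-P_{jk}|\le\sin^2(t\Delta)$ for $t\Delta\le\pi/2$. Eq. (10) replaces this by the optimal curve. In particular,

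$$|P_{kj}-P_{jk}|\le c_0\,t^2\Delta^2,\qquad c_0=\max_{0<x\le\pi}\frac{2\sin x-\sin2x}{x^2}\approx0.84 ,$$

and letting $p\to0$ shows that $c_0$ is the best constant. Thus the cancellation of the $t^2$ term found in Ref. [6], although correct for each fixed system of finite dispersion, is not uniform among systems of given $\Delta$.

The function maximized in Eq. (10) reaches 1 only at $p=2/3$, $x=2\pi/3$. Completely one-way transfer therefore requires

$$t\Delta\ge\frac{2\pi}3\sqrt{\frac23}\approx1.71 ,$$

compared with $\pi/2$ for mere orthogonality. At this end point the system passes through three mutually orthogonal states, a case studied by Margolus [14].

Next, suppose that the energies in $j$ lie in an interval of width $W$, with $Wt\le4\pi/3$. Take $E_0$ at its midpoint, so that $x\le Wt/2$ in Eq. (12). Since $\sin^2(x/2)\sin x$ increases up to $x=2\pi/3$, and $p\sqrt{1-p}\le2/(3\sqrt3)$, we obtain

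$$|P_{kj}-P_{jk}|\le\frac8{3\sqrt3}\,\sin^2\frac{Wt}4\,\sin\frac{Wt}2 . \tag{13}$$

Equality is attained for three equally spaced, maximally mixed levels, a configuration familiar from three-flavour oscillations [15]. Eq. (13) shows that no number of additional levels within the same interval can increase the asymmetry. The maximization of the determinant in Eq. (11) on an arc is known in statistics, as a problem of optimal design [16].

For short times, let $m_n$ be the central energy moments of $j$, and assume $m_4<\infty$. Write the determinant in Eq. (11) as the Gram determinant of $1,\cos y,\sin y$. Andréief's identity expresses it as an average over three independent energies:

$$D=\frac{32}3\Big\langle\prod_{1\le l<n\le3}\sin^2\frac{(E_l-E_n)t}2\Big\rangle\le\frac{t^6}6\Big\langle\prod_{l<n}(E_l-E_n)^2\Big\rangle .$$

The same identity, applied to $1,E,E^2$, evaluates the last average. The result is

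$$\sqrt{D(t)}\le\kappa_j\,t^3,\qquad\kappa_j=\sqrt{m_2m_4-m_3^2-m_2^3}. \tag{14}$$

This holds at all times. By dominated convergence $\sqrt{D(t)}/t^3\to\kappa_j$ as $t\to0$, so the coefficient is exact for every such initial state.

Our last application gives a rate for the Zeno suppression [17] of $T$ violation proposed in Ref. [6]. Suppose a complete orthonormal basis is measured $N$ times, at intervals $t/N$, and that $\kappa=\sup_j\kappa_j$ is finite. The overall transition matrix is $P^N$, where $P=(P_{kj}(t/N))$ is doubly stochastic. We have

$$P^N-(P^T)^N=\sum_{n=0}^{N-1}P^n\,(P-P^T)\,(P^T)^{N-1-n}.$$

Stochastic matrices are contractions of $\ell^1$, so Eqs. (9) and (14) give

$$\sum_k\big|(P^N)_{kj}-(P^N)_{jk}\big|\le\frac{2\kappa\,t^3}{N^2}.$$

The asymmetry thus falls at least as fast as $1/N^2$, whereas the total transition probability typically falls as $1/N$.

## V. Conclusions

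Khalfin's theorem holds for a given initial state precisely when the integral (2) diverges, and so is not a consequence of unitarity alone. For measured probabilities even positive energy does not suffice. Every tempered ratio obeying Eq. (4) occurs, and a strictly constant $T$ asymmetry is compatible with arbitrarily accurate Lee-Oehme-Yang behaviour. Khalfin's conclusion returns when the energy distribution decays fast enough, the dividing line being $\exp(-\sqrt E)$. What unitarity does control is the difference of reciprocal probabilities, whose maximum is fixed by the survival amplitude at the two times $t$ and $2t$.

The models of Section III show what general principles permit. We do not claim that the Hamiltonian of real kaons is among them, and we have not estimated how far below the meson mass the threshold in the Corollary must lie for a given accuracy. Theorem 3 also leaves undecided those irregular energy distributions that satisfy neither of its hypotheses.
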